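\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\x}{\lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\poly}{poly}

\title[A square root threshold for the distance to singularity]
{A square root threshold for the distance to singularity
of matrix pencils and polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how accurately the distance $\delta(P)$ from a square matrix
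pencil, or matrix polynomial, to the set of singular ones can be estimated
in polynomial time. For an $n\times n$ pencil of unit norm we prove that
$s(P)\le\delta(P)\le Cn^2\sqrt{s(P)}$, where $s(P)$ is the supremum over
$\x$ of the normalized smallest singular value of $P(\x)$. The proof builds
a singular pencil within this distance. It follows that $\delta(P)$ can be
bounded from above, in polynomial time, by a number of order
$\delta(P)^{1/2}$.

We show that the exponent $1/2$ is optimal: for every $\theta>1/2$ it is
NP-hard to find an upper bound of order $\delta(P)^\theta$, even with a
prefactor exponential in $n$. In particular, computing the distance to
singularity is NP-hard. Both results hold for every fixed grade.

We then prove that approximation within any polynomial factor remains
NP-hard for pencils with small integer entries, and for symmetric,
Hermitian, $\star$-even, $\star$-odd and $\star$-palindromic pencils.
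\end{abstract}

\maketitle

\section{Introduction}

Polynomial eigenvalue problems are usually solved by linearization. Robol,
Vandebril and Van Dooren \cite{rvv} use dual bases to build linearizations
in many polynomial bases and with several symmetries, and then apply the QZ
algorithm, possibly after a staircase deflation \cite{vd}. The outcome of
such a computation can be trusted only if the problem is far from every
\emph{singular} one, whose determinant vanishes identically. Near a singular
problem, a small backward error can place an eigenvalue anywhere.

The problem of finding the distance $\delta(P)$ to singularity was studied
by Byers, He and Mehrmann \cite{bhm}, who gave characterizations and several
lower and upper bounds. It has since been attacked by differential equations
\cite{glm}, structured least squares \cite{db,ghl} and Riemannian
optimization \cite{dnn}; see \cite{ddh} for recent work on a structured
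case, and \cite{np} for nearness problems in general. These methods do not
guarantee a global minimum. The staircase algorithm may overlook a nearby
degenerate structure \cite{em}, and the elementary bound given by the
diagonal of a generalized Schur form is only of order $\delta(P)^{1/n}$.
Special classes, such as dissipative Hamiltonian pencils, are better
understood \cite{mmw}. NP-hardness is known for the componentwise distance
of a constant matrix to singularity \cite{pr} and for pole placement by
output feedback \cite{fu}, but these are different problems. To our
knowledge, neither the complexity of computing $\delta(P)$ nor an efficient
estimate with an exponent independent of $n$ was known.

We settle both questions. Consider algorithms that, for an $n\times n$
matrix polynomial $P$ of fixed grade, return a number $\hat\delta$ with
\begin{equation}\label{eq:goal}
 \delta(P)\le\hat\delta\le \poly(n)\,\norm P^{1-\theta}\,\delta(P)^\theta .
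\end{equation}
\emph{A polynomial time algorithm exists for $\theta=1/2$ and, unless
$\mathrm P=\mathrm{NP}$, none exists for any $\theta>1/2$.} Thus, if $P$ is
singular to a certain number of digits, then half of these digits can be
certified efficiently, and in general no larger fraction can.

In Section~\ref{sec:bound} we prove the underlying inequality for pencils.
We construct a rational vector that $P$ nearly annihilates, and obtain a
singular pencil from a subset of its residues. Two tools are borrowed. The
subset is chosen by volume sampling \cite{drvw}, through identities found in
\cite{dkm,mdk}. The residues are bounded by an area argument like the one
used in \cite{bkms} for eigenvalue condition numbers.
In Section~\ref{sec:poly} we pass to matrix polynomials and obtain
\eqref{eq:goal} with $\theta=1/2$.

In Section~\ref{sec:hard} we prove hardness for $\theta>1/2$. The hard
pencils are scaled dual basis linearizations of $2\times2$ matrix
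polynomials. We use Pl\"ucker coordinates as in the theory of output
feedback \cite{bb}, and we encode a combinatorial choice in a factor of a
polynomial, an idea that goes back at least to Plaisted \cite{pl}.
Section~\ref{sec:structure} deals with small entries and with the spectral
symmetries considered in \cite{rvv}. Section~\ref{sec:conclusions} lists
what remains open.

\section{A general bound for the distance to singularity}\label{sec:bound}

\subsection{Notation}

For a scalar, vector or matrix polynomial $P(\x)=\sum_{i=0}^dP_i\x^i$ we set
$\norm P=(\sum_i\norm{P_i}_F^2)^{1/2}$. The integer $d\ge1$ is the
\emph{grade}, and perturbations have the same grade as $P$. The letters $c$
and $C$ denote positive absolute constants that may change from line to
line. We use the monomial vector and its dual basis,
\[
 \pi_k(\x)=\begin{bmatrix}\x^k\\ \vdots\\ 1\end{bmatrix},\qquad
 L_k(\x)=\begin{bmatrix}1&-\x\\ &\ddots&\ddots\\ &&1&-\x\end{bmatrix}
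 \in\C[\x]^{k\times(k+1)},\qquad L_k\pi_k=0 .
\]

\begin{definition}
For an $n\times n$ complex matrix polynomial $P$ of grade $d$, let
\[
 \delta(P)=\min\{\norm\Delta:\det(P+\Delta)\equiv0\},\qquad
 s(P)=\sup_{\x\in\C}\frac{\sigma_{\min}(P(\x))}{\norm{\pi_d(\x)}} .
\]
\end{definition}

The number $s(P)$ is the level at which the pseudospectrum of $P$ fills the
Riemann sphere. From $\norm{\Delta(\x)}_2\le\norm\Delta\,\norm{\pi_d(\x)}$ we
get the known bounds $s(P)\le\delta(P)\le\norm P$; compare \cite{bhm}.

In this section $P(\x)=A-\x B$ is a pencil. A \emph{rotation} replaces
$(A,B)$ by $(aA+bB,\,-\bar bA+\bar aB)$, with $|a|^2+|b|^2=1$. It acts on
$\x$ as a rotation of the Riemann sphere, and it preserves $\norm P$, $s(P)$
and $\delta(P)$.

\subsection{Working with rational null vectors}

A pencil is singular if it maps, for every $\x$, a fixed subspace into a
fixed subspace of smaller dimension. We select such subspaces with the
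following lemma. A subscript $S$ denotes the columns, the entries or the
principal submatrix indexed by $S$, and $W^+$ is the pseudoinverse.

\begin{lemma}\label{lem:select}
Let $W\in\C^{n\times k}$, $a\in\C^k$ and $G=W^*W$. Draw
$S\subseteq\{1,\dots,k\}$ with probability $\det G_S/\det(I+G)$, where
$\det G_\emptyset=1$. Then $W_S$ has full column rank and
\[
 \mathbb E\bigl[\dist(Wa,\range W_S)^2+\norm{a_S^TW_S^+}^2\bigr]
 \le2\norm a^2 .
\]
\end{lemma}

\begin{proof}
We have $\sum_S\det G_S=\det(I+G)=\det(I+WW^*)$. Apply this identity to the
matrix $[W,\ \sqrt t\,Wa]$ and compare the coefficients of $t$. This gives
\[
 \mathbb E\dist(Wa,\range W_S)^2=a^*W^*(I+WW^*)^{-1}Wa\le\norm a^2 .
\]
Next put $b=\bar a$, so that $\norm{a_S^TW_S^+}^2=b_S^*G_S^{-1}b_S$. The
coefficient of $t$ in $\sum_S\det(G+tbb^*)_S=\det(I+G+tbb^*)$ yields
\[
 \sum_Sb_S^*\adj(G_S)\,b_S=\det(I+G)\;b^*(I+G)^{-1}b\le\det(I+G)\norm a^2 .
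\]
All terms on the left are nonnegative. Keeping those with $\det G_S\ne0$ we
obtain $\mathbb E\norm{a_S^TW_S^+}^2\le\norm a^2$.
\end{proof}

The next lemma turns an approximate rational null vector into a singular
pencil. The bound depends neither on the size nor on the conditioning of the
residues of that vector.

\begin{lemma}\label{lem:build}
Let $\norm P=1$ and let $f,g$ be unit vectors. Suppose that
\begin{equation}\label{eq:pf}
 u(\x)=u_0+\sum_{j=1}^k\frac{x_j}{\x-z_j},\qquad
 h(\x)=h_0+h_1\x+\sum_{j=1}^k\frac{\rho_j}{\x-z_j},
\end{equation}
with distinct $z_j$ and nonzero $\rho_j$, satisfy $f^*u\equiv1$ and $Pu=hg$.
Then
\[
 \delta(P)\le|h_0|+|h_1|+2(1+|h_1|)\Bigl(\sum_j|\rho_j|\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose $a_j$ with $a_j^2=\rho_j$. Let $X$ have the columns $X_j=x_j/a_j$,
and let $W=BX$ have the columns $W_j$. Comparing partial fractions in the
two hypotheses gives
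\[
 f^*u_0=1,\quad f^*X=0,\quad AX_j=z_jW_j+a_jg,\quad
 Au_0=Wa+h_0g,\quad Bu_0=-h_1g .
\]
By Lemma~\ref{lem:select} there is a set $S$ such that $W_S$ has full column
rank and
\begin{equation}\label{eq:S}
 \dist(Wa,\range W_S)+\norm{a_S^TW_S^+}\le2\norm a .
\end{equation}
Let $\mathcal U=\range[u_0,X_S]$ and $\mathcal V=\range W_S$. The columns of
$X_S$ are independent because those of $W_S$ are, and $f^*$ annihilates them
but not $u_0$. Hence $\dim\mathcal U=\dim\mathcal V+1$.

Let $\Pi$ be the orthogonal projector onto $\mathcal V^\perp$, and take a
unit vector $v=\alpha u_0+X_S\xi$ in $\mathcal U$. Then
$|\alpha|=|f^*v|\le1$. Moreover $W_S\xi=Bv+\alpha h_1g$, so
\[
 |a_S^T\xi|\le(1+|h_1|)\norm{a_S^TW_S^+}.
\]
We also have
\[
 \Pi Av=\alpha\,\Pi(Wa+h_0g)+(a_S^T\xi)\,\Pi g,\qquad
 \Pi Bv=-\alpha h_1\Pi g .
\]
Each of the three terms is a map of rank at most one on $\mathcal U$, so its
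Frobenius norm equals its operator norm. Let $\Pi_{\mathcal U}$ be the
orthogonal projector onto $\mathcal U$. By \eqref{eq:S} and
$\norm a^2=\sum|\rho_j|$, the pencil $\Delta=-\Pi P\,\Pi_{\mathcal U}$ has
norm at most the stated bound. Finally, $P(\x)+\Delta(\x)$ maps $\mathcal U$
into $\mathcal V$ for every $\x$, so $P+\Delta$ is singular.
\end{proof}

\subsection{Making the residues small}

We apply Lemma~\ref{lem:build} to random vectors. A \emph{Gaussian vector}
has independent standard complex normal entries. If $g$ is Gaussian and the
matrix $M$ has singular values $\sigma_i$ and $\norm M_F=1$, then
\begin{equation}\label{eq:ball}
 \Pr(\norm{Mg}\le\eta)\le e\,\mathbb E\,e^{-\norm{Mg}^2/\eta^2}
 =e\prod_i(1+\sigma_i^2/\eta^2)^{-1}\le e\eta^2 .
\end{equation}
If $M$ is a single row, then $|Mg|^2$ is exponentially distributed and the
factor $e$ can be dropped.

We also need a covering property of algebraic curves. In the Fubini--Study
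metric, a projective curve of degree $k$ has area $\pi k$ (Wirtinger), and a
ball of radius $\kappa\le1$ centred on the curve contains a part of it of
area at least $c\kappa^2$ (Lelong); see \cite{chirka}. The constants do not
depend on the ambient dimension. By taking a maximal $\kappa$-separated
subset, we see that the curve is covered by $Ck/\kappa^2$ balls of radius
$\kappa$.

\begin{lemma}\label{lem:random}
Let $P$ be regular, with $\norm P=1$ and $s=s(P)$. Apply a uniformly random
rotation to $P$, and let $f,g$ be Gaussian vectors, all chosen
independently. Set
\[
 R=P^{-1},\qquad \varphi=f^*Rg,\qquad
 u=\norm f\,Rg/\varphi,\qquad h=\norm f\norm g/\varphi .
\]
With probability at least $1/2$, the functions $u$ and $h$ have the form
\eqref{eq:pf} and
\[
 \sum_j|\rho_j|\le Cn^{7/2}s,\qquad |h_0|+|h_1|\le Cn^3s .
\]
\end{lemma}

\begin{proof}
We impose finitely many conditions. Each has arbitrarily small failure
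probability when its constant is large enough. Note that
\begin{equation}\label{eq:Rlarge}
 \norm{R(\x)}_F^{-2}\le s^2(1+|\x|^2).
\end{equation}

\emph{Step 1: the position of the poles.} Let $r=c_1\sqrt n$ with
$c_1\ge1$. By Markov's inequality we may assume $\norm f,\norm g\le r$. The
polynomial $f^*\adj(P)g$ is almost surely nonzero, and it has $n-1$ zeros on
the Riemann sphere. After the rotation each of them lies outside the disc
$|\x|<r$ with probability $1/(1+r^2)$. So we may assume that all of them lie
in this disc. Then $u$ is bounded at infinity and $h$ grows at most linearly.

At an eigenvalue of $P$, the leading Laurent coefficient $R_0$ of $R$
satisfies $f^*R_0g\ne0$ almost surely, so $u$ and $h$ are holomorphic there.
Their poles are therefore among the zeros $z_j$ of $\varphi$ at which $P$ is
invertible. There are at most $n-1$ of these, and $|z_j|<r$.

\emph{Step 2: $Rg$ and $f^*R$ are never small at the same point.} Let
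$M=c_2n$. We claim that, with high probability, no $\x$ at which $P$ is
invertible satisfies both
\begin{equation}\label{eq:both}
 \norm{R(\x)g}\le\norm{R(\x)}_F/M,\qquad
 \norm{f^*R(\x)}\le\norm{R(\x)}_F/M .
\end{equation}
The matrices $R(\x)$ are proportional to $\adj P(\x)$. In projective space
they therefore fill a point, or lie on a curve of degree at most $n-1$. Use
the covering property with $\kappa=1/(Mr)$. We get at most $CnM^2r^2$
matrices $R_i$ of unit norm, independent of $f$ and $g$, such that every
$R(\x)/\norm{R(\x)}_F$ is within $\kappa$ of some $e^{\mathrm i t}R_i$. If
\eqref{eq:both} holds and $\norm f,\norm g\le r$, then $\norm{R_ig}\le2/M$
and $\norm{f^*R_i}\le2/M$ for some $i$. By \eqref{eq:ball} and independence,
the probability of this is at most $CnM^2r^2\cdot M^{-4}=Cc_1^2/c_2^2$. This
proves the claim.

\emph{Step 3: the residues.} Fix the rotation and $g$. Let $\Omega$ be the
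open set of points with $|\x|<r$ at which $P$ is invertible and the first
inequality in \eqref{eq:both} fails. Near a simple zero $z$, the set
$\{|\varphi|\le\eta\}$ has area $(1+o(1))\pi\eta^2/|\varphi'(z)|^2$ as
$\eta\to0$. Near a multiple zero, its area divided by $\eta^2$ tends to
infinity. Hence
\[
 \sum_{z_j\in\Omega}\frac1{|\varphi'(z_j)|^2}\le\liminf_{\eta\to0}
 \frac{\operatorname{area}\{\x\in\Omega:|\varphi(\x)|\le\eta\}}{\pi\eta^2}.
\]
With respect to $f$ we have
$\Pr(|\varphi(\x)|\le\eta)\le\eta^2/\norm{R(\x)g}^2$. Fatou's lemma and
\eqref{eq:Rlarge} give
\[
 \mathbb E\sum_{z_j\in\Omega}\frac1{|\varphi'(z_j)|^2}
 \le\frac1\pi\int_\Omega\frac{\mathrm d\,\mathrm{area}}{\norm{R(\x)g}^2}
 \le r^2(1+r^2)M^2s^2\le Cn^4s^2 .
\]
Exchanging the roles of $f$ and $g$ gives the same bound for the zeros at
which the second inequality in \eqref{eq:both} fails. By Step 2, every $z_j$
is of one of these two kinds. By Markov's inequality we may thus assume that
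$\sum_j|\varphi'(z_j)|^{-2}\le Cn^4s^2$. In particular all zeros are simple,
and \eqref{eq:pf} holds with $\rho_j=\norm f\norm g/\varphi'(z_j)$. The
Cauchy--Schwarz inequality gives
$\sum|\rho_j|\le r^2\sqrt n\cdot Cn^2s\le Cn^{7/2}s$.

\emph{Step 4: the polynomial part.} Almost surely $\pm2r$ are not
eigenvalues. Applying \eqref{eq:ball} first to $g$ and then to $f$, we may
assume $|\varphi(\pm2r)|\ge c\norm{R(\pm2r)}_F$. Then
$|h(\pm2r)|\le Cn^{3/2}s$ by \eqref{eq:Rlarge}. Since $|\pm2r-z_j|\ge r$,
\[
 |h_0\pm2rh_1|\le Cn^{3/2}s+r^{-1}\sum_j|\rho_j|\le Cn^3s ,
\]
and the bound on $h_0$ and $h_1$ follows.
\end{proof}

\subsection{Building a nearby singular pencil}

We can now state the first main result.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that every $n\times n$ complex pencil
satisfies
\[
 s(P)\le\delta(P)\le Cn^2\sqrt{s(P)\,\norm P}.
\]
\end{theorem}

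\begin{proof}
We may assume that $P$ is regular and $\norm P=1$. If $s=s(P)>n^{-4}$, then
$\delta(P)\le1\le n^2\sqrt s$. Otherwise take $u$ and $h$ from
Lemma~\ref{lem:random}. They satisfy the hypotheses of Lemma~\ref{lem:build}
with the unit vectors $f/\norm f$ and $g/\norm g$, and $|h_1|\le C$. Hence
$\delta(P)\le C(n^3s+n^{7/4}\sqrt s)\le Cn^2\sqrt s$.
\end{proof}

\begin{remark}\label{rem:algorithm}
The proof is a randomized algorithm. The points $z_j$ and the directions of
the $x_j$ are the eigenpairs of the compression of $P$ that maps $f^\perp$
to $g^\perp$. The set $S$ can be sampled from an eigendecomposition of $G$
\cite{hkpv}. So, in exact arithmetic, two eigenvalue problems and
polynomially many further operations produce a singular pencil. Keep the
closer of this pencil and the zero pencil. By Lemma~\ref{lem:random}, and
Markov's inequality in Lemma~\ref{lem:select}, it satisfies the bound of
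Theorem~\ref{thm:upper}, with a larger $C$, with probability at least $1/4$.
\end{remark}

\section{Extension to matrix polynomials}\label{sec:poly}

Let $P$ have grade $d\ge2$ and $\norm P=1$, and consider its Frobenius
linearization
\[
 \mathcal F(\x)=\begin{bmatrix}
 [\,\x P_d+P_{d-1},\ P_{d-2},\ \dots,\ P_0\,]\\ L_{d-1}(\x)\otimes I_n
 \end{bmatrix}.
\]
We use the backward error theorem of Dopico, Lawrence, P\'erez and Van
Dooren \cite[Section 5]{dlpv} in the following form. If $\Delta$ is a pencil
with $\norm\Delta\le cd^{-5/2}$, then $\mathcal F+\Delta$ is a linearization
of a polynomial $P+E$ of grade $d$, with $\norm E\le Cd^{5/2}\norm\Delta$.

\begin{theorem}\label{thm:poly}
Every $n\times n$ matrix polynomial of grade $d$ satisfies
\[
 s(P)\le\delta(P)\le Cd^5n^3\sqrt{s(P)\,\norm P}.
\]
\end{theorem}

\begin{proof}
Assume $d\ge2$ and $\norm P=1$. The pencil $\mathcal F(\x)$ maps
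$\pi_{d-1}(\x)\otimes x$ to $P(\x)x$ padded with zeros, and
$\norm{\pi_d(\x)}\le\norm{\pi_1(\x)}\norm{\pi_{d-1}(\x)}$. Hence
$s(\mathcal F)\le s(P)$. Also $\norm{\mathcal F}^2\le2dn$. By
Theorem~\ref{thm:upper} there is a singular pencil $\mathcal F+\Delta$ with
$\norm\Delta\le C(dn)^{9/4}\sqrt{s(P)}$. If $\norm\Delta\le cd^{-5/2}$, then
$\mathcal F+\Delta$ linearizes a singular polynomial, and
$\delta(P)\le Cd^{5/2}\norm\Delta$. Otherwise this last inequality holds
because $\delta(P)\le1$.
\end{proof}

\begin{corollary}\label{cor:estimate}
Given $P$ with coefficients over $\mathbb Q(\mathrm i)$, one can compute in
deterministic polynomial time a number $\hat\delta$ such that
\[
 \delta(P)\le\hat\delta\le Cd^5n^3\sqrt{\delta(P)\,\norm P}.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:poly} it suffices to compute $s(P)$ within a factor $2$.
Evaluate $\det P$ at $\x=0,\dots,nd$. If all values vanish, then $s(P)=0$.
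Otherwise the inequality
$\sigma_{\min}(P(\x))\ge|\det P(\x)|/\norm{P(\x)}_2^{n-1}$ shows that
$|\log s(P)|$ is bounded by a polynomial in the input length. So we only
need to decide whether $s(P)>\eta$ for polynomially many powers $\eta$ of
$2$. This inequality holds exactly when all leading principal minors of
\[
 P(\x)^*P(\x)-\eta^2\norm{\pi_d(\x)}^2I
\]
are positive at some $\x$. These are $n$ polynomial inequalities of degree
at most $2nd$ in the two real variables $\operatorname{Re}\x$ and
$\operatorname{Im}\x$. Feasibility of such a system in a fixed number of
variables is decidable in polynomial time \cite{renegar}.
\end{proof}

\begin{remark}
For a fixed grade, a change of polynomial basis alters the norm of the
coefficients by a bounded factor. So the results of this section and of the
next hold in every fixed basis, for instance in those treated in \cite{rvv},
with constants that depend on the basis.
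\end{remark}

\section{Encoding hard problems with dual bases}\label{sec:hard}

We now show that the exponent in Corollary~\ref{cor:estimate} cannot be
raised. The grade $d\ge1$ is fixed. In this section $\Gamma$ denotes a
quantity bounded by $2^{\poly(\ell_0)}$, where $\ell_0$ is the length of the
integer data under consideration. It may change from line to line, but it
never depends on the parameter $\tau$ introduced below.

\subsection{A scaled linearization}

Let $N(\mu)$ be a $2\times k$ polynomial matrix with integer coefficients
and positive degree, where $k\ge3$. Define
\[
 \kappa(N)=\min\{\norm{\det(N(\mu)W)}:W\in\C^{k\times2},\ W^*W=I_2\}.
\]
Let $\wedge^2W$ be the vector of the $2\times2$ minors of $W$. Then
$\norm{\det(NW)}\ge\kappa(N)\norm{\wedge^2W}$ for every constant $W$.

Put $\nu=3\deg N$ and $n=2\nu+2$, and write
\[
 N(\x^3)=(I_2\otimes\pi_\nu(\x)^T)\,\Xi,\qquad \Xi=[\Xi_0,\Xi_1],\qquad
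 K(\x)=I_2\otimes L_\nu(\x)^T .
\]
Here $\Xi$ is an $n\times k$ integer matrix, $\Xi_0$ consists of its first
two columns, and $K$ is $n\times(n-2)$. For every $k\times2$ matrix $W$,
\begin{equation}\label{eq:dual}
 \det[\,K(\x^d),\ \Xi W\,]=\pm\det\bigl(N(\x^{3d})W\bigr),
\end{equation}
with a fixed sign. To see this, let $U$ be the identity of order $\nu+1$
with its last row replaced by $\pi_\nu(\x^d)^T$, and multiply on the left by
$I_2\otimes U$. We have $\det U=1$, and $UL_\nu(\x^d)^T$ is a unit
triangular matrix followed by a zero row.

Let $\Pi$ be the orthogonal projector onto $\range\Xi_1$. For $0<\tau\le1$
define
\[
 X=(I-\Pi)+\tau\Pi,\qquad P_\tau(\x)=X\,[\,K(\x^d),\ \tau\Xi_0\,].
\]
For rational $\tau$, this real polynomial of grade $d$ can be computed in
polynomial time. Moreover $\norm{P_\tau}\le\Gamma$. The scaling makes one
block of perturbations cost $\tau^2$, while all the others cost at least
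$\tau$.

\begin{lemma}\label{lem:scaling}
The polynomial $P_\tau$ has the following properties.
\begin{enumerate}[(i)]
\item For constant $D\in\C^{(k-2)\times2}$, the matrix
$P_\tau(\x)+[\,0,\ \tau^2\Xi_1D\,]$ is singular at every $\x$ at which
$N(\x^{3d})\left[\begin{smallmatrix}I_2\\D\end{smallmatrix}\right]$ is
singular.
\item $\delta(P_\tau)\ge\tau\kappa(N)/\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X\Xi_1=\tau\Xi_1$, the matrix in (i) equals
$X[K(\x^d),\tau(\Xi_0+\Xi_1D)]$. So (i) follows from \eqref{eq:dual}.

For (ii), suppose that $P_\tau+[\Delta_1,\Delta_2]$ is singular, where
$\Delta_2$ has two columns. Let $\epsilon=\norm{[\Delta_1,\Delta_2]}/\tau$.
Since $\kappa(N)\le\Gamma$, we may assume $\epsilon\le1$. Write
$\Pi\Delta_2/\tau^2=\Xi_1D(\x)$, with $D$ of grade $d$. We make no assumption
on the size of $D$. Multiply by $X^{-1}$ on the left and divide the last two
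columns by $\tau$. We find that
\[
 [\,K(\x^d)+E_1(\x),\ (\Xi+E_2(\x))W(\x)\,],\qquad
 W(\x)=\begin{bmatrix}I_2\\D(\x)\end{bmatrix},
\]
is singular, where $E_1=X^{-1}\Delta_1$ and $E_2=[(I-\Pi)\Delta_2/\tau,\ 0]$
have norm at most $\epsilon$.

The determinant of this matrix is a linear function of
$w(\x)=\wedge^2W(\x)$. The coefficient of $w_{ij}$ is the determinant formed
by $K(\x^d)+E_1$ and the columns $i,j$ of $\Xi+E_2$. By \eqref{eq:dual}, on
the unit circle this coefficient differs from $\pm q_{ij}(\x^{3d})$ by at
most $\Gamma\epsilon$, where the $q_{ij}$ are the $2\times2$ minors of $N$.
The norm of a polynomial equals its $L^2$ norm on the unit circle. Hence
\[
 \Bigl\|\sum_{i<j}q_{ij}(\x^{3d})\,w_{ij}(\x)\Bigr\|\le\Gamma\epsilon\norm w .
\]
Expand $w(\x)=\sum_l\x^lw^{(l)}$. Since $\deg w\le2d<3d$, different values
of $l$ contribute to different powers of $\x$ on the left. Therefore
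$\norm{\sum q_{ij}w^{(l)}_{ij}}\le\Gamma\epsilon\norm w$ for each $l$.

Choose $\zeta$ on the unit circle with $\norm{w(\zeta)}\ge\norm w$. By the
Cauchy--Binet formula,
\[
 \kappa(N)\norm w\le\norm{\det(N(\mu)W(\zeta))}
 =\Bigl\|\sum_l\zeta^l\sum_{i<j}q_{ij}(\mu)\,w^{(l)}_{ij}\Bigr\|
 \le\Gamma\epsilon\norm w .
\]
As $w_{12}=1$, we have $w\ne0$, and (ii) follows.
\end{proof}

Here is a first example. We write $\Wr(a,b)=ab'-a'b$ for the Wronskian,
which vanishes identically only if $a$ and $b$ are linearly dependent.

\begin{remark}\label{rem:sharp}
Take $d=1$ and
\[
 N(\mu)=\begin{bmatrix}1&\mu^2&\mu\\0&2\mu&1\end{bmatrix}.
\]
For $W$ of rank two, $\det(NW)$ is the Wronskian of two independent
polynomials. So $\kappa(N)>0$ and $\delta(P_\tau)\ge c\tau$. On the other
hand, for $D=[D_1,D_2]$ the determinant in Lemma~\ref{lem:scaling}(i) is
$2\mu+D_2+D_1\mu^2$, with $\mu=\x^3$. For each $\mu$ it vanishes for some $D$
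with $\norm D\le2$. Hence $s(P_\tau)\le C\tau^2$. The square root in
Theorem~\ref{thm:upper} is therefore sharp, already for $n=14$.
\end{remark}

\subsection{Encoding a subset sum}

We need a quantitative form of the above property of the Wronskian. Below,
$\norm{a\wedge b}$ is the area spanned by the coefficient vectors of $a$ and
$b$.

\begin{lemma}\label{lem:wronskian}
If $a$ and $b$ have degree at most $m$, where $m\ge2$, then
$\norm{a\wedge b}\le m^{Cm}\norm{\Wr(a,b)}$.
\end{lemma}

\begin{proof}
Both sides are multiplied by the same factor under a linear change of the
pair, so we may take $a$ and $b$ orthonormal. Pick $\zeta$ on the unit circle
with $|a(\zeta)|\ge1$. For $|\mu|\le1+1/m$ we have $|a|\le C\sqrt m$,
$|a'|\le Cm^{3/2}$ and $|\Wr(a,b)|\le C\sqrt m\,\norm{\Wr(a,b)}$. So
$|a|\ge1/2$ on the disc of radius $\varrho=cm^{-3/2}$ about $\zeta$.
Integrating $(b/a)'=\Wr(a,b)/a^2$, we get $|b-\gamma a|\le Cm\norm{\Wr(a,b)}$
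on that disc, where $\gamma=b(\zeta)/a(\zeta)$. Cauchy's estimates then give
\[
 1\le\norm{b-\gamma a}\le m^2(C/\varrho)^m\norm{\Wr(a,b)}. \qedhere
\]
\end{proof}

We reduce from the following problem. We are given distinct positive
integers $r_1,\dots,r_m$, an integer $t$, and an integer $p$ with
$1\le p<m$. We ask whether some $p$ of the $r_i$ have sum $t$. This problem
is NP-complete: in an instance of exact cover by triples \cite{gj}, write
the incidence vectors of the $m$ triples and of the ground set as integers
in base $m+1$.

\begin{lemma}\label{lem:subset}
From an instance of this problem one can compute in polynomial time a matrix
$N(\mu)$ with the following properties.
\begin{enumerate}[(i)]
\item If the answer is yes, then
$\det\bigl(N(\mu)\left[\begin{smallmatrix}I_2\\D\end{smallmatrix}\right]\bigr)
\equiv0$ for an integer matrix $D$ with $\norm D\le\Gamma$.
\item If the answer is no, then $\kappa(N)\ge1/\Gamma$.
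\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(\mu)=\prod_i(\mu-r_i)$. Let $\mathcal A$ be the space of
polynomials $a=\sum_{i\le p}\alpha_i\mu^i$ with $\alpha_{p-1}=-t\alpha_p$,
and let $\mathcal B$ be the space of polynomials of degree at most $m-p$. We
define $N$ as the matrix of the linear map
\[
 \mathcal A\oplus\mathcal B\ni(a,b)\longmapsto
 \begin{bmatrix}a\\a'\end{bmatrix}
 +\mu^{2m}\begin{bmatrix}\chi b\\ \chi'b-\chi b'\end{bmatrix}.
\]
The basis starts with $(\mu^p-t\mu^{p-1},0)$ and $(0,\mu^{m-p})$. It
continues with $(\mu^i,0)$ for $0\le i\le p-2$, and $(0,\mu^i)$ for
$0\le i<m-p$. Thus $k=m+1$. If the columns of $W$ represent $(a_1,b_1)$ and
$(a_2,b_2)$, a direct computation gives
\begin{equation}\label{eq:three}
 \det(NW)=\Wr(a_1,a_2)+\mu^{2m}\Wr(a_1b_2-a_2b_1,\chi)
 -\mu^{4m}\chi^2\Wr(b_1,b_2).
\end{equation}
The three terms involve disjoint sets of powers of $\mu$.

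If the $r_i$ with $i\in S$ solve the instance, take
$a_1=\prod_{i\in S}(\mu-r_i)$, $b_2=\chi/a_1$ and $a_2=b_1=0$. Then $W$ has
top block $I_2$ and \eqref{eq:three} vanishes. This proves (i).

For (ii), the norm of the coordinates and the norm
$(\norm a^2+\norm b^2)^{1/2}$ agree up to a factor $\Gamma$. So we may take
the two pairs orthonormal in the latter norm. Suppose that
$\norm{\det(NW)}\le\eta$. We show that the answer is yes whenever $\eta$ is
below a threshold of the form $1/\Gamma$. We use the fact that the nonzero
singular values of an integer matrix of polynomial size, with entries at
most $\Gamma$, are at least $1/\Gamma$.

The first and third terms of \eqref{eq:three}, together with
Lemma~\ref{lem:wronskian}, give $\norm{a_1\wedge a_2}\le\Gamma\eta$ and
$\norm{b_1\wedge b_2}\le\Gamma\eta$. After a unitary change of the two
columns we have $a_1\perp a_2$ and $\norm{a_1}\ge\norm{a_2}$, and then also
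$b_1\perp b_2$. Thus $\norm{a_1}\norm{a_2}$ and $\norm{b_1}\norm{b_2}$ are at
most $\Gamma\eta$. In particular $\norm{a_2}^2\le\Gamma\eta$. Since
$\norm{a_i}^2+\norm{b_i}^2=1$, we obtain successively
\[
 \norm{b_2}\ge\tfrac12,\qquad\norm{b_1}\le\Gamma\eta,\qquad
 \norm{a_1}\ge\tfrac12,\qquad\norm{a_2}\le\Gamma\eta .
\]
The middle term of \eqref{eq:three} now gives
$\norm{\Wr(a_1b_2,\chi)}\le\Gamma\eta$. The integer linear map
$\Wr(\cdot,\chi)$ has kernel $\C\chi$. Hence
$\norm{a_1b_2-\gamma\chi}\le\Gamma\eta$ for some $\gamma\in\C$.

The multiplicativity of the Mahler measure gives
$\norm{a_1b_2}\ge2^{-Cm}\norm{a_1}\norm{b_2}$, so $|\gamma|\ge1/\Gamma$.
Consequently $a_1b_2$ has degree $m$, and its leading coefficient has modulus
at least $1/\Gamma$. In particular $a_1$ has degree $p$, and the definition
of $\mathcal A$ shows that its roots have sum $t$.

The monic multiple of $a_1b_2$ has modulus at most $\Gamma\eta$ at each
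$r_i$. So it has a root within $(\Gamma\eta)^{1/m}<1/(2m)$ of each $r_i$.
These $m$ roots are distinct, hence they are all the roots of $a_1b_2$. The
$p$ integers $r_i$ that correspond to the roots of $a_1$ have a sum within
$1/2$ of $t$, and this sum is therefore $t$.
\end{proof}

\subsection{The threshold}

Combining the two constructions gives the second main result.

\begin{theorem}\label{thm:hard}
Fix a grade $d\ge1$, a number $\theta\in(1/2,1]$, a polynomial $q$ and
$\varepsilon>0$. For real $n\times n$ matrix polynomials $P$ of grade $d$
with rational coefficients, the following tasks are NP-hard.
\begin{enumerate}[(i)]
\item Computing a number $\hat\delta$ with
$\delta(P)\le\hat\delta\le2^{q(n)}\norm P^{1-\theta}\delta(P)^\theta$.
\item Approximating $\delta(P)$ within a factor $2^{\ell^{1-\varepsilon}}$,
where $\ell$ is the bit length of $P$.
\end{enumerate}
The same is true if only real perturbations are allowed, or if the Frobenius
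norm is replaced by the spectral norm.
\end{theorem}

\begin{proof}
Build $N$ by Lemma~\ref{lem:subset}, and then $P_\tau$ with $\tau=2^{-T}$.
The size $n$ is polynomial in the length $\ell_0$ of the instance and does
not depend on $T$. By Lemma~\ref{lem:scaling},
\[
 \delta(P_\tau)\le\Gamma\tau^2\ \text{ if the answer is yes},\qquad
 \delta(P_\tau)\ge\tau/\Gamma\ \text{ if the answer is no}.
\]
The first bound is attained by a real perturbation, and the second holds for
all complex ones. A change of norm only affects $\Gamma$.

In (i) we get $\hat\delta\le2^{q(n)}\Gamma\tau^{2\theta}$ in the first case
and $\hat\delta\ge\tau/\Gamma$ in the second. Since $2\theta>1$, these ranges
are disjoint for some $T$ polynomial in $\ell_0$. In (ii) the ratio of the
two bounds is at least $2^T/\Gamma$, while $\ell\le T\poly(\ell_0)$. If $T$
is a sufficiently high power of $\ell_0$, this ratio exceeds
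$2^{2\ell^{1-\varepsilon}}$.
\end{proof}

Corollary~\ref{cor:estimate} and Theorem~\ref{thm:hard}(i) prove the claim
made after \eqref{eq:goal}. The distance to any singular polynomial is an
upper bound for $\delta(P)$. So, unless $\mathrm P=\mathrm{NP}$, the theorem
also limits every deterministic polynomial time method that outputs a nearby
singular problem, including methods of staircase type.

\section{Handling small entries and symmetric structures}
\label{sec:structure}

The pencils of Section~\ref{sec:hard} have entries with polynomially many
digits. We now show that the difficulty persists with logarithmically many
digits, and in the presence of spectral symmetries.

Let $\star$ denote the transpose or the conjugate transpose. The pencil
$P_0+\x P_1$ is \emph{symmetric} or \emph{Hermitian} if both coefficients
are. It is \emph{$\star$-even} if $P_0^\star=P_0$ and $P_1^\star=-P_1$, and
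\emph{$\star$-odd} if these signs are reversed. It is
\emph{$\star$-palindromic} if $P_1=P_0^\star$. In the \emph{structured
distance to singularity}, the perturbation must belong to the same class as
the pencil.

\begin{theorem}\label{thm:strong}
For every fixed $a>0$ it is NP-hard to approximate $\delta(P)$ within a
factor $n^a$, even for $n\times n$ pencils with integer entries bounded by a
polynomial in $n$. The same holds for the structured distance in each of the
above classes, with Gaussian integer entries in the Hermitian case.
\end{theorem}

\begin{proof}
We reduce from monotone one-in-three satisfiability \cite{gj}. We are given
a family of triples $Z\subseteq\{1,\dots,v\}$, and we ask for
$\xi\in\{0,1\}^v$ with $\sum_{i\in Z}\xi_i=1$ for every $Z$.

\emph{A bilinear system.} For $\xi,\eta\in\C^v$ consider the pairs of affine
forms
\[
 (\xi_i,\,1-\eta_i),\qquad(1-\xi_i,\,\eta_i),\qquad
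 \Bigl(1-\sum_{i\in Z}\xi_i,\ 1\Bigr),
\]
for all $i$ and all $Z$. List every pair three times, obtaining
$(\beta_j(\xi),\gamma_j(\eta))$ for $j=1,\dots,m$. If $\xi$ solves the
instance, then $\beta_j(\xi)\gamma_j(\xi)=0$ for all $j$.

Conversely, suppose that $|\beta_j(\xi)\gamma_j(\eta)|\le0.01$ for all $j$.
Subtracting the first two products gives $|\xi_i-\eta_i|\le0.02$. Hence
$|\xi_i||1-\xi_i|\le0.01+0.02|\xi_i|$. So each $\xi_i$ is within $0.04$ of
$0$ or $1$, and rounding $\xi$ solves the instance.

\emph{The pencil.} In vector form, $\beta(\xi)=\beta^0+F\xi$ and
$\gamma(\eta)=\gamma^0+H\eta$. Both $F$ and $H$ contain $I_v$ as a submatrix.
Appending coordinate vectors, we complete them to $m\times m$ matrices
$\hat F=[F,*]$ and $\hat H=[H,*]$ such that these matrices and their inverses
have entries in $\{0,\pm1\}$. For $0<\tau\le1$ put
\[
 \Sigma=\diag(\tau I_v,I_{m-v}),\quad X=\Sigma\hat F^{-1},\quad
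 Y=\Sigma\hat H^{-1},\quad \Lambda(\x)=\diag(\x-1,\dots,\x-m),
\]
and
\[
 P(\x)=\begin{bmatrix}X\\&\tau^2\end{bmatrix}
 \begin{bmatrix}\Lambda(\x)&\beta^0\\(\gamma^0)^T&0\end{bmatrix}
 \begin{bmatrix}Y^T\\&\tau^2\end{bmatrix}.
\]
Suppose that $\xi$ solves the instance. Replacing $\beta^0,\gamma^0$ by
$\beta(\xi),\gamma(\xi)$ makes $P$ singular, because
$\gamma(\xi)^T\Lambda^{-1}\beta(\xi)\equiv0$. Since
$XF=YH=\tau\left[\begin{smallmatrix}I_v\\0\end{smallmatrix}\right]$, this
gives $\delta(P)\le\sqrt{2v}\,\tau^3$.

Conversely, suppose that $P+\Delta$ is singular and $\norm\Delta\le R\tau^3$,
where $R\ge1$. We write $\tilde O(x)$ for a quantity of norm at most
$\poly(m)\,x$. Removing the outer factors, we obtain a singular pencil
\[
 \begin{bmatrix}
 \Lambda(\x)+E(\x)&\beta(\xi(\x))+e_1(\x)\\
 (\gamma(\eta(\x))+e_2(\x))^T&\omega(\x)
 \end{bmatrix}.
\]
Here $E,e_1,e_2,\xi,\eta,\omega$ have grade one, the vectors $\xi$ and $\eta$
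have norm at most $R$, and $E,e_1,e_2$ are $\tilde O(R\tau)$.

Let $\tau$ be small. On the circle $|\x-j|=1/2$ we have
$\norm{\Lambda^{-1}}_2\le2$, so $\Lambda+E$ is invertible there. Its Schur
complement vanishes, and therefore
\[
 \omega(\x)=\gamma(\eta(\x))^T\Lambda(\x)^{-1}\beta(\xi(\x))
 +\tilde O(R^3\tau)
\]
on that circle. The polynomial $\omega$ has zero integral around the circle.
Hence
\[
 \beta_j(\xi(j))\,\gamma_j(\eta(j))=\tilde O(R^3\tau),\qquad j=1,\dots,m .
\]
Each pair was listed three times. So each quadratic polynomial
$\beta_j(\xi(\x))\gamma_j(\eta(\x))$ is $\tilde O(R^3\tau)$ at three distinct
integers in $[1,m]$, and by interpolation also at $\x=0$. If
$1/\tau\ge\poly(m)R^3$, then $\xi(0)$ and $\eta(0)$ make all products at most
$0.01$, and the instance is solvable.

Take for $R$ a sufficiently high power of $m$, and for $1/\tau$ a
sufficiently large integer that is polynomial in $m$. The pencil $\tau^{-3}P$
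has polynomially bounded integer entries, and the first claim follows.

\emph{Structured pencils.} With $\mathcal X=\diag(X,Y,\tau^2)$ consider
\[
 P_\pm(\x)=\mathcal X\begin{bmatrix}
 0&\Lambda(\x)&\beta^0\\ \Lambda(\pm\x)&0&\gamma^0\\
 (\beta^0)^T&(\gamma^0)^T&0\end{bmatrix}\mathcal X^T .
\]
These pencils are real. The pencil $P_+$ is symmetric, and $P_-$ is
$\star$-even for both meanings of $\star$. If the instance is solvable, the
same replacement as above is a real structured perturbation of norm
$O(\sqrt v\,\tau^3)$ that makes them singular.

For the converse, remove the outer factors as before. Up to errors
$\tilde O(R\tau)$, the last column then contains vectors
$\beta=\beta(\xi(\x))$ and $\tilde\gamma$, and the last row contains vectors
$\tilde\beta^T$ and $\gamma^T=\gamma(\eta(\x))^T$. All of them are
$\tilde O(R)$. On the same circles, the corner entry equals
\[
 \gamma^T\Lambda(\x)^{-1}\beta+\tilde\beta^T\Lambda(\pm\x)^{-1}\tilde\gamma
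 +\tilde O(R^3\tau).
\]
For $P_-$ the second term is holomorphic inside these circles and does not
contribute to the integrals. For $P_+$ and a symmetric perturbation it equals
the first term. In both cases the rest of the argument is unchanged.

Finally, the $\star$-even pencils $P_0+\x P_1$ are mapped bijectively onto
the $\star$-odd ones by exchanging $P_0$ and $P_1$, and onto the
$\star$-palindromic ones by forming $(P_0+P_1)+\x(P_0-P_1)$. When $\star$ is
the conjugate transpose, they are mapped onto the Hermitian ones by forming
$P_0+\mathrm i\x P_1$. These linear maps preserve singularity and multiply
all norms by $1$ or by $\sqrt2$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that $1/2$ is the exact exponent with which the distance to
singularity can be estimated in polynomial time, for pencils and for matrix
polynomials of every fixed grade, unless $\mathrm P=\mathrm{NP}$. The
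positive half rests on an inequality whose exponent does not depend on the
size: a pencil of unit norm whose $\epsilon$-pseudospectrum is the whole
sphere lies within $Cn^2\sqrt\epsilon$ of a singular pencil.

Some questions remain. The upper bounds use complex unstructured
perturbations, and we have not determined the best exponent for real or
structured ones. The factor $n^2$ has not been optimized. The construction of
Remark~\ref{rem:algorithm} has been analysed only in exact arithmetic, and a
rounding error analysis would be needed before using it as a test that
precedes the QZ algorithm.

\begin{thebibliography}{99}

\bibitem{bkms} J. Banks, A. Kulkarni, S. Mukherjee and N. Srivastava,
Gaussian regularization of the pseudospectrum and Davies' conjecture,
\emph{Comm. Pure Appl. Math.} 74 (2021), 2114--2131.

\bibitem{bb} R. W. Brockett and C. I. Byrnes, Multivariable Nyquist criteria,
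root loci, and pole placement: a geometric viewpoint, \emph{IEEE Trans.
Automat. Control} 26 (1981), 271--284.

\bibitem{bhm} R. Byers, C. He and V. Mehrmann, Where is the nearest
non-regular pencil?, \emph{Linear Algebra Appl.} 285 (1998), 81--105.

\bibitem{chirka} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{db} B. Das and S. Bora, Nearest rank deficient matrix polynomials,
\emph{Linear Algebra Appl.} 674 (2023), 304--350.

\bibitem{dkm} M. Derezi\'nski, R. Khanna and M. W. Mahoney, Improved
guarantees and a multiple-descent curve for column subset selection and the
Nystr\"om method, \emph{Proc. NeurIPS}, 2020.

\bibitem{drvw} A. Deshpande, L. Rademacher, S. Vempala and G. Wang, Matrix
approximation and projective clustering via volume sampling, \emph{Theory
Comput.} 2 (2006), 225--247.

\bibitem{ddh} A. Dmytryshyn, F. M. Dopico and R. Hellberg, Distance to
nearest skew-symmetric matrix polynomials of bounded rank, arXiv:2601.16676,
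2026.

\bibitem{dlpv} F. M. Dopico, P. W. Lawrence, J. P\'erez and P. Van Dooren,
Block Kronecker linearizations of matrix polynomials and their backward
errors, \emph{Numer. Math.} 140 (2018), 373--426.

\bibitem{dnn} F. M. Dopico, V. Noferini and L. Nyman, A Riemannian
optimization method to compute the nearest singular pencil, \emph{SIAM J.
Matrix Anal. Appl.} 45 (2024), 2007--2038.

\bibitem{em} A. Edelman and Y. Ma, Staircase failures explained by orthogonal
versal forms, \emph{SIAM J. Matrix Anal. Appl.} 21 (2000), 1004--1025.

\bibitem{fu} M. Fu, Pole placement via static output feedback is NP-hard,
\emph{IEEE Trans. Automat. Control} 49 (2004), 855--857.

\bibitem{gj} M. R. Garey and D. S. Johnson, \emph{Computers and
Intractability}, Freeman, 1979.

\bibitem{ghl} M. Giesbrecht, J. Haraldson and G. Labahn, Computing the
nearest rank-deficient matrix polynomial, \emph{Proc. ISSAC}, 2017.

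\bibitem{glm} N. Guglielmi, C. Lubich and V. Mehrmann, On the nearest
singular matrix pencil, \emph{SIAM J. Matrix Anal. Appl.} 38 (2017),
776--806.

\bibitem{hkpv} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag,
Determinantal processes and independence, \emph{Probab. Surv.} 3 (2006),
206--229.

\bibitem{mmw} C. Mehl, V. Mehrmann and M. Wojtylak, Distance problems for
dissipative Hamiltonian systems and related matrix polynomials, \emph{Linear
Algebra Appl.} 623 (2021), 335--366.

\bibitem{mdk} M. Mutn\'y, M. Derezi\'nski and A. Krause, Convergence analysis
of block coordinate algorithms with determinantal sampling, \emph{Proc.
AISTATS}, 2020.

\bibitem{np} V. Noferini and F. Poloni, Matrix nearness problems revisited,
arXiv:2610.40313, 2026.

\bibitem{pl} D. A. Plaisted, Some polynomial and integer divisibility
problems are NP-hard, \emph{SIAM J. Comput.} 7 (1978), 458--464.

\bibitem{pr} S. Poljak and J. Rohn, Checking robust nonsingularity is
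NP-hard, \emph{Math. Control Signals Systems} 6 (1993), 1--9.

\bibitem{renegar} J. Renegar, On the computational complexity and geometry of
the first-order theory of the reals, Part I, \emph{J. Symbolic Comput.} 13
(1992), 255--299.

\bibitem{rvv} L. Robol, R. Vandebril and P. Van Dooren, A framework for
structured linearizations of matrix polynomials in various bases, \emph{SIAM
J. Matrix Anal. Appl.} 38 (2017), 188--216.

\bibitem{vd} P. Van Dooren, The computation of Kronecker's canonical form of
a singular pencil, \emph{Linear Algebra Appl.} 27 (1979), 103--140.

\end{thebibliography}

\end{document}
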